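\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
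\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Singular Hochschild Cohomology and Reconstruction of Commutative Artinian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite dimensional commutative local algebra $R$ over an algebraically closed field of characteristic zero is determined up to isomorphism, among all finite dimensional local algebras, by its dg singularity category. If $R$ is not Gorenstein and has residue field $k$, the same holds over an arbitrary field $k$, and $R$ is a retract of its singular Hochschild cohomology $\HH^0_{\sg}(R,R)$.
\end{abstract}

\section{Introduction}

Let $A$ be a noetherian algebra over a field $k$. Its singularity category $\DD_{\sg}(A)$ is obtained from the bounded derived category of finitely generated modules by dividing out the perfect complexes \cite{Bu,Or}. Forming this quotient at the level of dg categories gives the dg singularity category $\cS_A$. How much of $A$ can be recovered from $\cS_A$?

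Z. Hua and B. Keller proved in \cite[Theorem 5.9]{HK} that a complete isolated hypersurface singularity over $\mathbb{C}$ is determined by its Krull dimension and its dg singularity category. They identify $\HH^0(\cS_A)$ with the Tyurina algebra and apply the theorem of Mather and Yau \cite{MY}. M. Kalck \cite{Ka2} showed that for Gorenstein isolated singularities a change of dimension can only come from Kn\"orrer periodicity, and Y. Takashima \cite{Ta} studied simple singularities in positive characteristic. We refer to \cite{Bo} for a recent survey.

Outside the Gorenstein case the picture is quite different, and we know of no general reconstruction theorem. The morphism spaces of $\DD_{\sg}(A)$ are infinite dimensional \cite{AV}, and for finite dimensional algebras $\cS_A$ is described by a dg Leavitt algebra \cite{CW}. There are also unexpected equivalences. The algebra $\mathbb{C}[z_1,z_2,z_3]/(z_1,z_2,z_3)^2$ has the same singularity category as the surface singularity $\frac14(1,1)$ and as the threefold singularity $\frac12(1,1,1)$ (cf. \cite{KK,Ka1}).

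In this paper we show that the hypersurface hypothesis in the theorem of Hua and Keller can be dropped altogether in Krull dimension zero. By a \emph{local algebra} we always mean a finite dimensional local $k$-algebra with residue field $k$. Our main result is the following.

\begin{thm}[=Theorems \ref{thm-nongor} and \ref{thm-gor}]\label{thm-main}
Let $R$ and $S$ be local algebras, with $R$ commutative, such that $\cS_R$ and $\cS_S$ are quasi-equivalent as dg categories over $k$. Then $R\cong S$ as $k$-algebras in each of the following cases:
\begin{enumerate}
\item $R$ is not Gorenstein;
\item $k$ has positive characteristic dividing $\dim_k R$;
\item $k$ is algebraically closed of characteristic zero.
\end{enumerate}
\end{thm}

In the first two cases the reconstruction is explicit. It uses the singular Hochschild cohomology
$$\HH^0_{\sg}(R,R)=\End_{\DD_{\sg}(R\ot R^{\op})}(R)$$
of R.-O. Buchweitz \cite{Bu} and Z. Wang \cite{Wa1}, which is isomorphic to $\HH^0(\cS_R)$ by a theorem of Keller \cite{Ke2}. This commutative algebra acts on the Hochschild homology of $\cS_R$.

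\begin{thm}[cf. Theorem \ref{thm-retract}]
Let $R$ be a commutative local algebra, let $Z=\HH^0(\cS_R)$, and let $J\subset Z$ be the annihilator of $\HH_1(\cS_R)$. If $\dim_kR$ is zero in $k$, then $Z/J\cong R$. If $\dim_kR$ is nonzero in $k$ and $R$ is not Gorenstein, then $J$ lies in a unique maximal ideal $\nn$, and
$$Z/\nn J\cong R\oplus W,$$
where $R$ is a subalgebra and $W$ is an ideal annihilated by $\nn$.
\end{thm}

The Hochschild homology of the singularity category of a finite dimensional algebra was computed by Y. Wang, U. Arunachalam and B. Keller in \cite{WAK}; see also \cite{WDL,GGW} for related complexes. We need to know the Hochschild complex as a complex of $R$-modules. Two of its degrees then form a complex $R\to\Hom_k(R,k)$, and $R$ can be read off from the endomorphisms of this complex in the derived category.

When $R$ is Gorenstein and $\dim_kR$ is nonzero in $k$, the algebra $Z$ is only $R/\soc R$, the stable centre in the sense of Brou\'e \cite{Br}. For noncommutative symmetric algebras, the full centre is not even an invariant of stable equivalences of Morita type \cite{BZ}. In the commutative case we recover the missing socle from a secondary Hochschild cocycle and an orbit argument in the manner of Mather and Yau. This last step is the only one that uses characteristic zero. We do not decide the question for Gorenstein algebras outside cases 2 and 3, nor for triangle equivalences which have no dg lift.

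Throughout, $k$ is a field, $\ot=\ot_k$, $V^*=\Hom_k(V,k)$ and $A^e=A\ot A^{\op}$. Modules are left modules and complexes are graded cohomologically. The augmentation of a local algebra is denoted by $\eps$.

\section{Preliminaries}

This section collects the facts on dg quotients and singular Hochschild cohomology that we need. Details can be found in \cite{Dr,Ke1,Ke2}.

\begin{defn}
Let $A$ be a local algebra. We denote by $\cD=\cD_A$ (a small model of) the dg category of bounded above complexes of finitely generated free $A$-modules with bounded cohomology, and by $\cP$ its full subcategory of bounded complexes. The \emph{dg singularity category} $\cS=\cS_A$ is the dg quotient $\cD/\cP$ over $k$.
\end{defn}

We have $H^0(\cS)=\DD_{\sg}(A)$, and therefore
\begin{equation}\label{equ-K0}
K_0(H^0(\cS))\cong \Z/(\dim_kA).
\end{equation}
Drinfeld's construction of the quotient gives an exact triangle of $\cD$-bimodules
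\begin{equation}\label{equ-triangle}
\cD\Lot_{\cP}\cD\longrightarrow\cD\longrightarrow\cS\longrightarrow(\cD\Lot_{\cP}\cD)[1].
\end{equation}
The objects of $\cP$ are contractible in $\cS$, so $\cS\Lot_{\cD}\cS\cong\cS$. Consequently, derived tensor products of $\cS$-modules may be computed over $\cD$, and the restriction functor $\DD(\cS^e)\to\DD(\cD^e)$ is fully faithful.

For a $\cD$-bimodule $N$, we write $N(X,Y)$ with $X$ the contravariant variable. We denote by $C(N)$ the Hochschild chain complex of $\cD$ with coefficients in $N$. By the above,
$$\HH_i(\cS)\cong H^{-i}C(\cS),\qquad \HH^0(\cS)\cong\End_{\DD(\cD^e)}(\cS).$$
The commutative algebra $\HH^0(\cS)$ acts on $\HH_*(\cS)$ by functoriality in the coefficients. The algebra and the module are both invariant under quasi-equivalences.

\begin{rem}\label{rem-actions}
Suppose that $A=R$ is commutative. An element $r\in R$ gives two endomorphisms of any $\cD$-bimodule $N$, since it acts on $N(X,Y)$ through $r\cdot\id_Y$ and through $r\cdot\id_X$. We call these the \emph{left} and the \emph{right} action. They commute with all morphisms of bimodules, and they coincide on $N=\cD$. Either of them makes $C$ into an $R$-linear exact functor
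$$C:\DD(\cD^e)\longrightarrow\DD(R)$$
and defines an algebra homomorphism $R\to\HH^0(\cS)$.
\end{rem}

\begin{thm}[\cite{Ke2}, \cite{ELS}]\label{thm-keller}
For a local algebra $A$ there is an algebra isomorphism $\HH^0(\cS_A)\cong\HH^0_{\sg}(A,A)$.
\end{thm}

Keller proves this under the hypothesis that $\cD_A$ is smooth. By \cite{ELS}, that hypothesis holds for every finite dimensional algebra whose semisimple quotient is separable.

\begin{rem}\label{rem-higman}
Let $R$ be a commutative Gorenstein local algebra whose dimension $n$ is nonzero in $k$. Choose a generator $s$ of $\soc R$ and a linear form $t$ with $t(s)=1$. Let $(e_i)$, $(e_i')$ be dual bases for the form $t(xy)$. For $x\in R$, the scalar $t(x\sum_i e_ie_i')$ is the trace $n\eps(x)$ of multiplication by $x$. Hence $\sum_ie_ie_i'=ns$.

Since $R^e$ is self-injective, $\HH^0_{\sg}(R,R)$ is the stable endomorphism algebra of the bimodule $R$. The endomorphisms factoring through a projective bimodule are the multiplications by the elements $\sum_ie_ixe_i'$ (cf. \cite{Bu} and \cite[Section 6]{Wa1}). Thus
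$$\HH^0_{\sg}(R,R)\cong R/\soc R.$$
In particular $s\cdot\id_R$ factors through a projective bimodule, so $s$ annihilates the module of K\"ahler differentials $\Omega_R\cong\HH_1(R,R)$.
\end{rem}

\section{The Hochschild complex of the singularity category}

We begin with the bounded derived category. On the level of vector spaces, the first two assertions of the following lemma are known (cf. \cite{WAK}). We give a proof which keeps track of the module structure.

\begin{lemma}\label{lemma-derived}
Let $A$ be a local algebra of dimension $n$.
\begin{enumerate}
\item $H^iC(\cD)=0$ for $i<0$.
\item If $A$ is commutative, then $H^0C(\cD)\cong A^*$ as $A$-modules.
\item The class of $\id_A$ in $H^0C(\cD)$ is $nc$ for a nonzero class $c$. If $A$ is commutative, then $c$ lies in the socle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\to A$ be the bar resolution. For a finite dimensional $A$-bimodule $U$, define a $\cD$-bimodule by
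$$N_U(X,Y):=\Hom_A(B\ot_AU\ot_AX,\,Y).$$
This construction is contravariant in $U$ and takes short exact sequences to short exact sequences. Hence the functors $\Phi^i(U):=H^iC(N_U)$ come with long exact sequences.

Suppose that $U=M\ot M'$ for a left module $M$ and a right module $M'$. Then $P:=B\ot_AM$ is an object of $\cD$. Consider the natural morphism of bimodules
$$\Hom_A(P,Y)\ot(M'\ot_AX)^*\longrightarrow\Hom_k\big(M'\ot_AX,\Hom_A(P,Y)\big)=N_U(X,Y).$$
The cohomology of $M'\ot_AX$ is bounded above and finite dimensional in each degree, and the cohomology of $\Hom_A(P,Y)$ is bounded below. So this morphism is a quasi-isomorphism. The first factor of its source is representable, and Yoneda's lemma gives
\begin{equation}\label{equ-yoneda}
\Phi^i(M\ot M')\cong H^i\big((M'\ot_AP)^*\big)=\Ext^i_A(M,M'^*),
\end{equation}
naturally in $M$ and $M'$.

Every $U$ has a finite filtration with subquotients $k\ot k$. Therefore $\Phi^i=0$ for $i<0$. The augmentation of $B$ induces a quasi-isomorphism $\cD\to N_A$, and assertion 1 follows.

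It also follows that $\Phi^0$ is left exact, so that $\Phi^0(U)\cong\Hom_{A^e}(U,\Phi^0(A^e))$ naturally in $U$. Let $A$ be commutative. By (\ref{equ-yoneda}) we have $\Phi^0(A^e)\cong A^*$, with $a\ot b$ acting as $ab$. Hence
$$H^0C(\cD)\cong\Phi^0(A)\cong\Hom_{A^e}(A,A^*)\cong A^*.$$
The endomorphism of $N_A$ induced by $a\cdot\id_A$ is the right action of $a$. So these isomorphisms are $A$-linear, which proves assertion 2.

Finally, $X\mapsto[\id_X]$ defines a homomorphism $K_0(H^0(\cD))\to H^0C(\cD)$, the Euler class (cf. \cite{Sh}). Let $c$ be the Euler class of a free resolution $P$ of $k$. Then $[\id_A]=nc$. The forgetful functor from $\cD$ to complexes of vector spaces with finite dimensional total cohomology sends $c$ to $1\in\HH_0(k,k)$, so $c\neq0$. If $A$ is commutative and $a$ is in its maximal ideal, then $a\cdot\id_P$ is null-homotopic, so $ac=0$.
\end{proof}

Let $R$ be a commutative local algebra of dimension $n$, with maximal ideal $\mm$. The socle of $R^*$ is spanned by $\eps$. We define a complex of $R$-modules, placed in degrees $-1$ and $0$, by
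$$K_R:=\big(R\xrightarrow{\ 1\mapsto n\eps\ }R^*\big).$$
If $n=0$ in $k$, then $H^{-1}(K_R)=R$. Otherwise $H^{-1}(K_R)=\mm$ and $H^0(K_R)=\mm^*$.

\begin{prop}\label{prop-K}
Let $R$ be a commutative local algebra. For either action of Remark \ref{rem-actions}, there is an isomorphism
$$\tau_{\geq-1}\tau_{\leq0}\,C(\cS)\cong K_R$$
in $\DD(R)$. Moreover, $\HH_2(\cS)\cong\Omega_R$ as vector spaces.
\end{prop}

\begin{proof}
Put $C':=C(\cD\Lot_{\cP}\cD)$. By (\ref{equ-triangle}), $C(\cS)$ is the cone of a morphism $f:C'\to C(\cD)$ in $\DD(R)$. The category $\cP$ is generated by the object $R$, so
$$\cD\Lot_{\cP}\cD\cong\cD(R,-)\Lot_R\cD(-,R).$$
Tensoring first over $\cD$ and using Yoneda's lemma, we get $H^{-i}(C')\cong\HH_i(R,R)$. In degree zero, $r\in R$ corresponds to the class of $r\cdot\id_R\ot\id_R$, which is also the class of $\id_R\ot r\cdot\id_R$. Thus $H^0(C')$ is the free module $R$ for both actions, and $f$ sends its generator to $[\id_R]$. By Lemma \ref{lemma-derived}, the two-term complex given by $H^0(f)$ is isomorphic to $K_R$.

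The cohomology of $C'$ lies in degrees $\leq0$ and that of $C(\cD)$ lies in degrees $\geq0$. Hence $f$ factors as
$$C'\longrightarrow H^0(C')\xrightarrow{H^0(f)}H^0C(\cD)\longrightarrow C(\cD).$$
By the octahedral axiom, $\tau_{\geq-1}C(\cS)$ is the cone of $H^0(C')\to C(\cD)$, and its truncation $\tau_{\leq0}$ is the cone of $H^0(f)$. The long exact sequence gives $H^{-2}C(\cS)\cong H^{-1}(C')\cong\Omega_R$.
\end{proof}

\begin{cor}\label{cor-comm}
Let $R$ and $S$ be local algebras such that $\cS_R$ and $\cS_S$ are quasi-equivalent. Then $\dim_kR=\dim_kS$. If $R$ is commutative, then so is $S$.
\end{cor}

\begin{proof}
By (\ref{equ-K0}), both algebras have the same dimension $n$. The computation of $H^*(C')$ as a vector space does not use commutativity. Together with Lemma \ref{lemma-derived}, it gives an exact sequence
$$0\longrightarrow\HH_1(\cS_S)\longrightarrow S/[S,S]\longrightarrow H^0C(\cD_S),$$
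whose last map is nonzero if $n\neq0$ in $k$. If $R$ is commutative, then $\HH_1(\cS_S)\cong H^{-1}(K_R)$ has dimension $n$ when $n=0$ in $k$, and $n-1$ otherwise. In both cases $\dim_kS/[S,S]\geq n$, so $[S,S]=0$.
\end{proof}

\section{Reconstruction from singular Hochschild cohomology}

In this section $R$ is a commutative local algebra of dimension $n\geq2$. We put
$$Z:=\HH^0(\cS_R),\qquad M:=\HH_1(\cS_R),\qquad J:=\Ann_Z(M).$$
We use the left action to map $R$ to $Z$. Our aim is the following theorem.

\begin{thm}\label{thm-retract}
\leavevmode
\begin{enumerate}
\item If $n=0$ in $k$, then $R\to Z/J$ is an isomorphism.
\item If $n\neq0$ in $k$, then $R\to Z/J$ is surjective with kernel $\soc R$. In particular, $J$ lies in a unique maximal ideal $\nn$ of $Z$. The socle of the $Z$-module $M$ has the same dimension as $\soc R$.
\item If $n\neq0$ in $k$ and $R$ is not Gorenstein, then $R\to Z/\nn J$ is injective. Every vector space complement $W$ of $\soc R$ in $J/\nn J$ is an ideal, and
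$$R\longrightarrow (Z/\nn J)/W$$
is an isomorphism.
\end{enumerate}
\end{thm}

By Remark \ref{rem-actions} and Proposition \ref{prop-K}, we have a homomorphism of $R$-algebras
\begin{equation}\label{equ-action}
Z\longrightarrow E:=\End_{\DD(R)}(K_R)
\end{equation}
which induces the given action on $M=H^{-1}(K_R)$. We first study $E$.

\begin{lemma}\label{lemma-rho}
Suppose that $n\neq0$ in $k$.
\begin{enumerate}
\item For every nonzero $s\in\soc R$ there is an $R$-linear map $\rho_s:E\to R/ks$ with $\rho_s(\id)=1$, such that each $\varphi\in E$ acts on $H^{-1}(K_R)=\mm$ as multiplication by $\rho_s(\varphi)$.
\item Each $\varphi\in E$ acts on $H^0(K_R)$ as multiplication by an element of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w\in R^*$ with $w(s)=n$. Then $sw=n\eps$. Let $P$ be the complex $R\xrightarrow{s}R$ in degrees $-1$ and $0$. Define a chain map $\iota:P\to K_R$ by the identity in degree $-1$ and by $1\mapsto w$ in degree $0$. It induces the identity of $\mm$ on $H^{-1}$.

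Since $P$ is a bounded complex of free modules, $\varphi\iota$ is represented by a chain map $P\to K_R$, unique up to homotopy. Its component in degree $-1$ is multiplication by some $a\in R$, and a homotopy changes $a$ by an element of $Rs=ks$. Setting $\rho_s(\varphi):=a+ks$ proves assertion 1.

We have $K_R^*\cong K_R[-1]$. Assertion 2 follows by applying assertion 1 to the dual of $\varphi$.
\end{proof}

\begin{lemma}\label{lemma-product}
Suppose that $n\neq0$ in $k$ and that $R$ is not Gorenstein. Let $\varphi,\psi\in E$ act as zero on $H^{-1}(K_R)$. Then for all nonzero $s\in\soc R$ and all $x\in\mm$,
$$\rho_s(x\varphi)=0\qquad\mbox{and}\qquad\rho_s(\varphi\psi)=0.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-rho}, $\rho_s(\varphi)$ lies in $(\soc R)/ks$. This gives the first equality.

Consider the truncation triangle
$$\mm[1]\longrightarrow K_R\xrightarrow{\ q\ }\mm^*\longrightarrow\mm[2].$$
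A morphism $\mm[1]\to K_R$ is determined by its effect on $H^{-1}$. Hence $\varphi=\varphi'q$ and $\psi=\psi'q$ for some $\varphi',\psi':\mm^*\to K_R$. By Lemma \ref{lemma-rho}, the map $q\psi'=H^0(\psi)$ is multiplication by an element $b\in R$. Thus
$$\varphi\psi=\varphi'q\psi'q=b\varphi,$$
and it remains to show that $b\in\mm$.

If $b$ were a unit, then $q$ would split and $K_R\cong\mm[1]\oplus\mm^*$. Then $s'\cdot\id=0$ in $E$ for every $s'\in\soc R$. Applying $\rho_s$, we would get $\soc R=ks$. This is impossible, because $R$ is not Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-retract}]
If $n=0$ in $k$, then $M$ is the free module $R$, on which $Z$ acts by $R$-linear maps. This proves assertion 1.

If $n\neq0$ in $k$, then $M=\mm$. By Lemma \ref{lemma-rho}, $Z$ and $R$ have the same image in $\End_k(M)$, namely $R/\soc R$. So the socle of $M$ over $Z$ is its socle over $R$, which is $\soc R$. This proves assertion 2.

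Now assume also that $R$ is not Gorenstein. We have $\nn J=\mm J+J^2$. By Lemma \ref{lemma-product}, the composite of (\ref{equ-action}) with any $\rho_s$ vanishes on $\nn J$. Hence an element of $R$ which maps into $\nn J$ belongs to $ks$ for every nonzero $s\in\soc R$. Since $\dim_k\soc R\geq2$, such an element is zero.

Thus $R$ is a subalgebra of $Z/\nn J$. By assertion 2,
$$R+J/\nn J=Z/\nn J\qquad\mbox{and}\qquad R\cap(J/\nn J)=\soc R.$$
Every subspace of $J/\nn J$ is an ideal, because $\nn$ annihilates it and $Z/\nn=k$. Assertion 3 follows.
\end{proof}

\begin{thm}\label{thm-nongor}
Let $R$ and $S$ be local algebras over any field $k$, with $R$ commutative, such that $\cS_R$ and $\cS_S$ are quasi-equivalent. If $R$ is not Gorenstein, or if $\dim_kR=0$ in $k$, then $R\cong S$.
\end{thm}

\begin{proof}
By Corollary \ref{cor-comm}, $S$ is commutative and has the same dimension $n\geq2$ as $R$. The quasi-equivalence identifies the pairs $(Z,M)$ attached to $R$ and to $S$, and hence also the ideals $J$. If $n=0$ in $k$, then $R\cong Z/J\cong S$.

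Suppose that $n\neq0$ in $k$. By Theorem \ref{thm-retract}, the socles of $R$ and $S$ have the same dimension, so neither algebra is Gorenstein. Both socles therefore embed in $J/\nn J$.

Two subspaces $U$, $U'$ of the same finite dimension always have a common complement. Indeed, let $(u_i)$ and $(u_i')$ be bases of complements of $U\cap U'$ in $U$ and in $U'$. Then take the span of the $u_i+u_i'$ together with a complement of $U+U'$.

If $W$ is a common complement of the two socles, then
$$R\cong(Z/\nn J)/W\cong S$$
by Theorem \ref{thm-retract}.
\end{proof}

\begin{rem}
By Theorems \ref{thm-keller} and \ref{thm-retract}, a commutative local algebra which is not Gorenstein is a retract of the algebra $\HH^0_{\sg}(R,R)$. This should be compared with Remark \ref{rem-higman}.
\end{rem}

\section{Special case: Gorenstein algebras}

In this section we complete the proof of Theorem \ref{thm-main}.

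\begin{thm}\label{thm-gor}
Let $k$ be algebraically closed of characteristic zero. Let $R$ and $S$ be local algebras, with $R$ commutative, such that $\cS_R$ and $\cS_S$ are quasi-equivalent. Then $R\cong S$.
\end{thm}

By Corollary \ref{cor-comm} and Theorem \ref{thm-nongor}, we may assume that $R$ and $S$ are both commutative and Gorenstein, of the same dimension $n$. The cases $n\leq2$ are trivial, so let $n\geq3$. We keep these assumptions until the theorem is proved, and fix generators $s$ of $\soc R$ and $s'$ of $\soc S$.

We first let $R$ and $S$ act on a single complex.

\begin{prop}\label{prop-bimodule}
There is a complex $K$ of $R\ot S$-modules which is isomorphic to $K_R$ in $\DD(R)$ and to $K_S$ in $\DD(S)$. Moreover, each element of $R$ acts on $H^{-1}(K)\oplus H^0(K)$ in the same way as some element of $S$.
\end{prop}

\begin{proof}
The quasi-equivalence yields an $\cS_R$-$\cS_S$-bimodule $X$ and an $\cS_S$-$\cS_R$-bimodule $Y$ which are inverse to each other. We regard them as bimodules over $\cD_R$ and $\cD_S$, and replace $Y$ by a cofibrant resolution. Then
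$$X\ot_{\cD_S}Y\cong\cS_R\ \mbox{ in }\DD(\cD_R^e),\qquad Y\ot_{\cD_R}X\cong\cS_S\ \mbox{ in }\DD(\cD_S^e).$$
Let $T$ be the tensor product of $X$ and $Y$ over both $\cD_R$ and $\cD_S$. Since $Y$ is cofibrant, the augmentations
$$C(X\ot_{\cD_S}Y)\longrightarrow T\longleftarrow C(Y\ot_{\cD_R}X)$$
are quasi-isomorphisms. They are natural in $X$.

The algebra $R\ot S$ acts on $X$ by bimodule endomorphisms, and hence on these three complexes. The resulting action of $R$ on $X\ot_{\cD_S}Y$ is the left action, and that of $S$ on $Y\ot_{\cD_R}X$ is the right action. By Proposition \ref{prop-K}, the complex $K:=\tau_{\geq-1}\tau_{\leq0}T$ has the first property.

An element of $R$ acts on $Y\ot_{\cD_R}X$ by an endomorphism of $\cD_S$-bimodules, so it defines an element of $\HH^0(\cS_S)$. This algebra has dimension $n-1$ by Theorem \ref{thm-keller} and Remark \ref{rem-higman}. The kernel of $S\to\HH^0(\cS_S)$ annihilates $H^{-1}(K_S)$, so it lies in $ks'$. Hence $S\to\HH^0(\cS_S)$ is surjective, and the second property follows.
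\end{proof}

The images of $R$ and $S$ in $\End_k(H^{-1}(K))$ are $R/ks$ and $S/ks'$. The first is contained in the second, and they have the same dimension. So we may identify them, and we write
$$\Gamma:=R/ks=S/ks'.$$

\begin{lemma}\label{lemma-cocycle}
There are a linear map $a:R\to S$ which induces the identity of $\Gamma$, and a Hochschild $2$-cocycle $h:R\ot R\to\Gamma$, such that
\begin{equation}\label{equ-defect}
a(xy)-a(x)a(y)=\eps(h(x,y))\,s'\qquad\mbox{for all } x,y\in R.
\end{equation}
\end{lemma}

\begin{proof}
Replace $K$ by a bounded above complex of free $R\ot S$-modules. As $S$ is Gorenstein, $K_S$ is isomorphic to the complex $P=(S\xrightarrow{s'}S)$. So there are $S$-linear homotopy equivalences $i:P\to K$ and $p:K\to P$, inverse to each other up to homotopy. Choose an $S$-linear homotopy $H$ with $1-ip=dH+Hd$.

For $x\in R$, let $a(x),b(x)\in S$ be the components of $pxi$ in degrees $-1$ and $0$. By Proposition \ref{prop-bimodule}, both have the same image in $\Gamma$ as $x$. Put
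$$\widetilde h(x,y):=p\,xHy\,i\in\Hom_S(P^0,P^{-1})=S.$$
We have
$$pxyi-(pxi)(pyi)=px(dH+Hd)yi=d\,\widetilde h(x,y)+\widetilde h(x,y)\,d.$$
In degree $-1$ this reads $a(xy)-a(x)a(y)=\widetilde h(x,y)s'$.

The endomorphism $p\,xHyHz\,i$ of $P$ has degree $-2$, so it is zero. Taking its commutator with $d$, we obtain
\begin{align*}
0&=p\,x(1-ip)yHz\,i-p\,xHy(1-ip)z\,i\\
&=\widetilde h(xy,z)-a(x)\widetilde h(y,z)-\widetilde h(x,yz)+\widetilde h(x,y)b(z).
\end{align*}
Hence the reduction $h$ of $\widetilde h$ modulo $s'$ is a cocycle.
\end{proof}

\begin{lemma}\label{lemma-vanishing}
Let $\sigma:\Gamma\to R$ be the bimodule map $x\mapsto\eps(x)s$. Then the induced map $\HH^2(R,\Gamma)\to\HH^2(R,R)$ is zero.
\end{lemma}

\begin{proof}
We work in the stable module category of the symmetric algebra $R^e$. Its morphisms of positive degree are the usual Ext groups, and its Serre functor is $[-1]$. There is a triangle
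$$k\longrightarrow R\longrightarrow\Gamma\xrightarrow{\ \delta\ }k[1].$$
The composite of $R\to\Gamma$ with $\sigma$ is $s\cdot\id_R$, which is stably zero by Remark \ref{rem-higman}. Hence $\sigma$ factors through $\delta$.

Suppose that $h:R\to\Gamma[2]$ satisfies $u:=\sigma[2]\circ h\neq0$. By Serre duality there is a morphism $f:R[3]\to R$ with $uf\neq0$. Therefore the composite
$$R[3]\xrightarrow{\ f\ }R\xrightarrow{\ \delta[2]\circ h\ }k[3]$$
is nonzero. Shifting by $[-3]$, we get bimodule maps $R\to U\to k$ with nonzero composite, where $U$ is the third syzygy of $R$ over $R^e$. Now apply $-\ot_Rk$. It follows that $k$ is a direct summand of $U\ot_Rk$, which is the sum of a free module and the third syzygy of $k$. This syzygy is indecomposable since $R$ is self-injective, so it is isomorphic to $k$.

Thus the minimal free resolution of $k$ gives an exact sequence
$$0\longrightarrow k\longrightarrow R^{\oplus b_2}\longrightarrow R^{\oplus b_1}\longrightarrow R\longrightarrow k\longrightarrow0.$$
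By minimality the socle of $R^{\oplus b_2}$ is mapped to zero, so $b_2=1$. Counting dimensions, we find $n(2-b_1)=2$. This contradicts $n\geq3$.
\end{proof}

Since $n\geq3$, the socles of $R$ and $S$ lie in the squares of their maximal ideals. So a set of generators of the maximal ideal of $\Gamma$ lifts to a set of generators in both algebras. We obtain a polynomial ring $Q=k[x_1,\dots,x_m]$ and surjections
$$\pi:Q\to R,\qquad\pi':Q\to S$$
which induce the same map $Q\to\Gamma$ and send $\qq=(x_1,\dots,x_m)$ onto the maximal ideals. Let $I$, $I'$ and $L$ be the kernels of the maps from $Q$ to $R$, $S$ and $\Gamma$. Then $\qq L\subset I\cap I'$.

Choose linear forms on $R$ and $S$ taking the value $1$ on $s$ and $s'$, and let $F,F'\in Q^*$ be their pullbacks. The radicals of the bilinear forms $F(fg)$ and $F'(fg)$ are $I=L\cap\Ker F$ and $I'=L\cap\Ker F'$. Finally, consider the ideal
$$N:=\{f\in L\mid\partial_if\in L\mbox{ for }1\leq i\leq m\}.$$

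\begin{prop}\label{prop-forms}
There is a scalar $\lambda\neq0$ such that $F'|_N=\lambda F|_N$.
\end{prop}

\begin{proof}
The proof rests on two claims.

\begin{claim}\label{claim-1}
If $f\in I$ and $\partial_if\in I$ for all $i$, then $F'(f)=0$.
\end{claim}

Let $a$ and $h$ be as in Lemma \ref{lemma-cocycle}. By Lemma \ref{lemma-vanishing}, there is a linear map $\gamma:R\to R$ with
$$\eps(h(x,y))\,s=x\gamma(y)-\gamma(xy)+\gamma(x)y.$$
Define $\nu\in Q^*$ by $a(\pi f)-\pi'f=\nu(f)s'$. From (\ref{equ-defect}) we get
$$\nu(fg)=f(0)\nu(g)+\nu(f)g(0)+\eps(h(\pi f,\pi g)).$$
These two identities show that $\Delta(f):=\gamma(\pi f)+\nu(f)s$ is a derivation $Q\to R$. Hence $\Delta(f)=\sum_i\pi(\partial_if)\Delta(x_i)$. For $f\in I$ we also have $\Delta(f)=-F'(f)s$. This proves Claim \ref{claim-1}.

\begin{claim}\label{claim-2}
$F|_N\neq0$ if and only if $F'|_N\neq0$.
\end{claim}

We have $s\Omega_R=0$ by Remark \ref{rem-higman}, so $\Omega_\Gamma=\Omega_R/R\,ds$. If $f\in N$ and $F(f)=1$, then $\pi f=s$ and $ds\in s\Omega_R=0$. Conversely, suppose that $ds=0$. Since $\Omega_R=\Omega_Q/(I\Omega_Q+dI)$, the element $s$ has a lift $f\in Q$ with all $\partial_if\in I$. Then $f\in N$ and $F(f)=1$.

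Therefore $F|_N\neq0$ if and only if $\dim_k\Omega_R=\dim_k\Omega_\Gamma$, and likewise for $F'$ and $S$. By Proposition \ref{prop-K} we have $\dim_k\Omega_R=\dim_k\Omega_S$. This proves Claim \ref{claim-2}.

If both restrictions vanish, there is nothing more to prove. Otherwise both are nonzero, and we choose $f_0\in N$ with $F(f_0)=1$. Let $f\in N$ satisfy $F(f)=0$, and set
$$\widetilde f:=f-\sum_iF(\partial_if)\,x_if_0.$$
Then $\widetilde f-f\in\qq L\subset I\cap I'$, so $\widetilde f\in I$. Moreover,
$$\partial_j\widetilde f\equiv\partial_jf-F(\partial_jf)f_0\pmod{\qq L},$$
so $\partial_j\widetilde f\in L\cap\Ker F=I$. By Claim \ref{claim-1}, $F'(f)=F'(\widetilde f)=0$. Thus the two nonzero forms $F|_N$ and $F'|_N$ have the same kernel.
\end{proof}

The remaining step is an orbit argument of the kind used in \cite{MY}. For tangent spaces to orbits of dual socle generators, compare \cite{Je}.

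\begin{proof}[Proof of Theorem \ref{thm-gor}]
After rescaling $F'$, we may assume that $F'|_N=F|_N$. Choose $\ell$ with $\qq^\ell\subset L^2\subset\qq L\cap N$, and put $V:=Q/\qq^\ell$. The algebraic group $G_0:=V^\times\rtimes\Aut(V)$ acts on $V$ by the maps $f\mapsto u\cdot g(f)$, and hence on $V^*$. Its Lie algebra consists of the operators
$$u+\xi,\qquad u\in Q,\quad\xi=\sum_i\xi_i\partial_i,\quad\xi_i\in\qq.$$
If $F'(f)=F(u\cdot g(f))$ for all $f$, then $g$ maps $I'/\qq^\ell$ onto $I/\qq^\ell$, and $R\cong S$. So it suffices to show that $F$ and $F'$ lie in the same orbit.

Let $\cA\subset V^*$ be the affine space of forms which agree with $F$ on the ideal $\qq L+N$. For $\Phi\in\cA$, the radical $I_\Phi$ of the bilinear form $\Phi(fg)$ contains the ideal $L\cap\Ker\Phi$. So this form has rank at most $n$. Let $\cA^\circ\subset\cA$ be the open subset on which the rank is $n$. It contains $F$ and $F'$.

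Fix $\Phi\in\cA^\circ$. Then $Q/I_\Phi$ is Gorenstein with socle $L/I_\Phi$. Hence for $f\in Q$,
\begin{equation}\label{equ-socle}
\Phi(\qq f)=0\quad\Longleftrightarrow\quad f\in L.
\end{equation}
The common kernel of the forms $\Phi\circ(u+\xi)$ is therefore
$$\{f\in I_\Phi\mid\Phi(\qq\,\partial_if)=0\mbox{ for all }i\}=I_\Phi\cap N.$$
A tangent vector $\Psi$ to $\cA$ is a form vanishing on $\qq L+N$. By the last formula, it can be written as $\Psi=\Phi\circ(u+\xi)$.

We check that this operator $u+\xi$ preserves $\qq L+N$. For $x\in\qq$ and $f\in L$ we have
$$0=\Psi(xf)=\Phi\big(uxf+\xi(x)f+x\xi(f)\big)=\Phi(x\xi(f)).$$
By (\ref{equ-socle}), $\xi(L)\subset L$, and so $\xi(\qq L)\subset\qq L$. We also have $\xi(N)\subset\qq L$ by the definition of $N$. Multiplication by $u$ preserves every ideal.

It follows that for every $\Phi'\in\cA$, the form $\Phi'\circ(u+\xi)$ agrees with $\Psi$ on $\qq L+N$, and so is tangent to $\cA$. Let $G\subset G_0$ be the stabilizer of $\cA$. Since $k$ has characteristic zero, we conclude that $u+\xi\in\Lie(G)$.

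Thus the orbit map $G\to\cA$ of $\Phi$ has surjective differential, and the $G$-orbit of every point of $\cA^\circ$ is open in $\cA$. As $\cA$ is irreducible, the orbits of $F$ and $F'$ meet, and hence coincide.
\end{proof}

A singular equivalence of Morita type with level, in the sense of \cite{Wa2}, is given by tensoring with a bimodule which is projective on both sides. It therefore lifts to a quasi-equivalence of dg singularity categories. Stable equivalences of Morita type are the case of level zero.

\begin{cor}
Let $R$ be a commutative local algebra satisfying one of the three conditions of Theorem \ref{thm-main}. If a local algebra $S$ is related to $R$ by a singular equivalence of Morita type with level, in particular by a stable equivalence of Morita type, then $S\cong R$.
\end{cor}

\begin{thebibliography}{WDL}

\bibitem[AV]{AV} L. L. Avramov and O. Veliche, \emph{Stable cohomology over local rings}, Adv. Math. 213 (2007).

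\bibitem[Bo]{Bo} M. Booth, \emph{Lectures on singularity categories}, arXiv:2604.20875.

\bibitem[BZ]{BZ} S. Bouc and A. Zimmermann, \emph{On a question of Rickard on tensor products of stably equivalent algebras}, Exp. Math. 26 (2017).

\bibitem[Br]{Br} M. Brou\'e, \emph{Equivalences of blocks of group algebras}, in: Finite Dimensional Algebras and Related Topics, Kluwer, 1994.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CW]{CW} X.-W. Chen and Z. Wang, \emph{The dg Leavitt algebra, singular Yoneda category and singularity category}, with an appendix by B. Keller and Y. Wang, Adv. Math. 440 (2024).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem[ELS]{ELS} A. Elagin, V. A. Lunts and O. M. Schn\"urer, \emph{Smoothness of derived categories of algebras}, Mosc. Math. J. 20 (2020).

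\bibitem[GGW]{GGW} Y. Gao, Z. Gao and Z. Wang, \emph{Tate--Hochschild complexes and Calabi--Yau structures}, arXiv:2612.28159.

\bibitem[HK]{HK} Z. Hua and B. Keller, \emph{Cluster categories and rational curves}, Geom. Topol. 28 (2024); arXiv:1810.00749.

\bibitem[Je]{Je} J. Jelisiejew, \emph{Classifying local Artinian Gorenstein algebras}, Collect. Math. 68 (2017).

\bibitem[Ka1]{Ka1} M. Kalck, \emph{A new equivalence between singularity categories of commutative algebras}, Adv. Math. 390 (2021).

\bibitem[Ka2]{Ka2} M. Kalck, \emph{Classifying dg categories of matrix factorizations}, preprint, 2021.

\bibitem[KK]{KK} M. Kalck and J. Karmazyn, \emph{Noncommutative Kn\"orrer type equivalences via noncommutative resolutions of singularities}, preprint, 2017.

\bibitem[Ke1]{Ke1} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem[Ke2]{Ke2} B. Keller, \emph{Singular Hochschild cohomology via the singularity category}, C. R. Math. Acad. Sci. Paris 356 (2018); corrections, ibid. 357 (2019); arXiv:1809.05121.

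\bibitem[MY]{MY} J. N. Mather and S. S.-T. Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. 69 (1982).

\bibitem[Or]{Or} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem[Sh]{Sh} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem[Ta]{Ta} Y. Takashima, \emph{Singularity categories of simple singularities in positive characteristic}, arXiv:2608.27738.

\bibitem[WAK]{WAK} Y. Wang, U. Arunachalam and B. Keller, \emph{On the Hochschild homology of singularity categories}, C. R. Math. Acad. Sci. Paris 360 (2022).

\bibitem[WDL]{WDL} Y. Wang, X. Duan and X. Liang, \emph{Singular Hochschild complex and Cartan matrix}, arXiv:2606.11641.

\bibitem[Wa1]{Wa1} Z. Wang, \emph{Singular Hochschild cohomology and Gerstenhaber algebra structure}, arXiv:1508.00190.

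\bibitem[Wa2]{Wa2} Z. Wang, \emph{Singular equivalence of Morita type with level}, J. Algebra 439 (2015).

\end{thebibliography}

\end{document}
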